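\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill $\Box$ \medskip}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Holomorph and product actions on generalised quadrangles]{Holomorph and product actions on the points of a generalised quadrangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cQ$ be a finite thick generalised quadrangle.
We show that two point-transitive collineation groups of $\cQ$ that centralise each other must be equal and elementary Abelian, and that $\cQ$ then arises from a pseudo-hyperoval.
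This extends the exclusion of point-primitive groups of holomorph type to holomorphs of arbitrary groups, without assuming primitivity or line-transitivity.
We then consider point-primitive groups of product action type, again with no hypothesis on lines.
The socle of such a group was known to have at most four simple factors.
We prove that it must have exactly two, that it acts semiregularly on flags, and that its point stabiliser contains no non-trivial Sylow subgroup of it.
\end{abstract}

\maketitle

\section{Introduction}

A {\em generalised quadrangle} $\cQ$ is a geometry of points and lines in which two points lie on at most one common line, and in which a point $x$ off a line $\ell$ is always collinear with exactly one point of $\ell$, called the {\em projection} of $x$ onto $\ell$.
Our quadrangles are finite.
One calls $\cQ$ {\em thick} if all lines carry at least three points and all points lie on at least three lines.
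A thick quadrangle has an {\em order} $(s,t)$, meaning that these two numbers are constant, equal to $s+1$ and $t+1$.
One family of examples is important here.
A {\em pseudo-hyperoval} of the vector space $\mathbb{F}_2^{3f}$ is a set of $2^f+2$ subspaces of dimension $f$, any three of which span the space.
The vectors, together with the cosets of these subspaces, form a generalised quadrangle of order $(2^f-1,2^f+1)$, on whose points the translations act regularly.

Much work has gone into deciding which O'Nan--Scott types (see \cite[Section~5]{Praeger}) can occur for a collineation group $G$ that is primitive on the points of a thick quadrangle.
If $G$ is also primitive on lines, then it is almost simple \cite{BGMRS}; if it is flag-transitive as well, then $\cQ$ is classical by a recent theorem of Burness, Feng and Lu \cite{BFL}.
Under the weaker assumption that $G$ is transitive on lines, the affine examples were determined in \cite{BGPP}, and Bamberg, Popiel and Praeger \cite[Theorem~1.1]{BPP1} proved that $G$ has only one minimal normal subgroup.
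In other words, they excluded the holomorph types HS and HC, in which the points form a direct power $M$ of a non-Abelian simple group and $G$ contains the left and the right multiplications of $M$.
The assumption on lines was later removed, for type HC in \cite{BPP2} and for type HS by Di and Feng \cite{DF}.
At the other extreme, De Winter and Thas \cite{DWT} showed that an Abelian point-regular group forces $\cQ$ to arise from a pseudo-hyperoval.
Our first theorem treats an arbitrary group $M$.

\begin{Thm} \label{thm:hol}
Let $M$ and $C$ be point-transitive collineation groups of a finite thick generalised quadrangle $\cQ$.
If $M$ and $C$ centralise each other, then $M=C$ is an elementary Abelian $2$-group, and $\cQ$ arises from a pseudo-hyperoval of $M$.
\end{Thm}

Thus the pseudo-hyperoval quadrangles are the only thick ones whose collinearity graph is a Cayley graph with a conjugation-invariant connection set.
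Distinct minimal normal subgroups of a primitive group are transitive and commute, so Theorem~\ref{thm:hol} contains the results on types HS and HC just quoted.

It is conjectured in \cite[Conjecture~1.7]{BPP2} that every point-primitive group is affine or almost simple.
For the product action type PA, with socle $T^k$ acting on a point set $\Omega^k$, it is shown in \cite[Theorem~1.1]{BPP2} that $k\le 4$ and that non-identity elements of $T$ fix fewer than $|\Omega|^{1-k/5}$ elements of $\Omega$.
All three values $k=2,3,4$ are left open there.
Our second theorem removes the last two and restricts the first.

\begin{Thm} \label{thm:PA}
Let $G$ be a collineation group of a finite thick generalised quadrangle of order $(s,t)$, acting primitively on the points with O'Nan--Scott type PA.
Write $T^k$ for the socle of $G$, $\Omega^k$ for the point set, and $R$ for the stabiliser in $T$ of an element of $\Omega$.
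Then $k=2$. Moreover,
\begin{itemize}
\item[\textnormal{(i)}] $T^2$ acts semiregularly on flags;
\item[\textnormal{(ii)}] $|R|$ divides $s-1$, and $|R|^2$ divides $t+1$;
\item[\textnormal{(iii)}] $|R|$ divides $|\Omega|^2$, so $R$ contains no non-trivial Sylow subgroup of $T$;
\item[\textnormal{(iv)}] $R$ has a regular orbit on $\Omega$, and every non-identity element of $T$ fixes fewer than $|\Omega|^{1/2}$ elements of $\Omega$.
\end{itemize}
\end{Thm}

For instance, (iii) shows that $|\Omega|$ is even and that $R$ is not a parabolic subgroup.
We do not prove the conjecture: in particular, we have not excluded the two-factor actions satisfying (i)--(iv), or the twisted wreath type.

Section~\ref{sec:prelim} collects the tools we need, and Theorems~\ref{thm:hol} and~\ref{thm:PA} are proved in Sections~\ref{sec:hol} and~\ref{sec:PA}.
The first proof is elementary.
The second depends on the Classification of Finite Simple Groups only through the O'Nan--Scott Theorem and Lemma~\ref{la:component}(iii).

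\section{Preliminaries} \label{sec:prelim}

From now on, $\cQ$ is a finite thick generalised quadrangle of order $(s,t)$ with point set $\cP$.
We regard lines as sets of points, and use the word {\em collinear} only for distinct points.
A {\em flag} is a line together with one of its points.
As $\cQ$ has no triangles, a point collinear with two points of a line lies on that line.
A subquadrangle of order $(s',t')$, where $s',t'\ge 1$, is {\em full} if $s'=s$.

In the next lemma, (i)--(v) can be found in \cite[1.2.1--1.2.3, 1.8.1, 1.9.1, 2.2.1, 2.4.1]{PT}, and (vi) is \cite[Lemma~2.2]{BPP2}.

\begin{La} \label{la:facts}
The following hold.
\begin{itemize}
\item[\textnormal{(i)}] There are $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. We have $t\le s^2$, and $s+t$ divides $st(s+1)(t+1)$. A set of pairwise non-collinear points has size at most $st+1$.
\item[\textnormal{(ii)}] The adjacency matrix $A$ of the collinearity graph has eigenvalues $s(t+1)$, $s-1$ and $-(t+1)$. The eigenspace of $s(t+1)$ consists of the constant functions.
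\item[\textnormal{(iii)}] \textnormal{(Benson)} If a collineation fixes no point and maps no point to a collinear point, then $s+t$ divides $st+1$.
\item[\textnormal{(iv)}] Suppose that $\cQ$ has a subquadrangle of order $(s',t')$. If $s'<s$ then $s't'\le s$, and if $t'<t$ then $s't'\le t$.
\item[\textnormal{(v)}] If a collineation fixes at least three points on each of two disjoint lines, then its fixed points and lines form a grid or a thick subquadrangle.
\item[\textnormal{(vi)}] A non-identity collineation fixes at most $\max\{(s+1)(t+1),s^2\}$ points.
\end{itemize}
\end{La}

Since $s,t\ge2$ and $t\le s^2$, we have
\begin{equation} \label{eq:size}
\max\{s+1,t+1\}^2<|\cP|<(s+1)^4.
\end{equation}

\begin{La} \label{la:chain}
Let $\cQ'\subsetneq\cQ''\subsetneq\cQ$ be full subquadrangles, with point sets $\cP'$ and $\cP''$.
Then $|\cP'|$ does not divide $|\cP''|$.
\end{La}

\begin{Prf}
Let the orders be $(s,t')$ and $(s,t'')$.
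Lemma~\ref{la:facts}(i),(iv) gives $s^2t'\le st''\le t\le s^2$, so $t'=1$ and $t''=s$, as in \cite[2.2.2]{PT}.
Hence $|\cP''|/|\cP'|=(s^2+1)/(s+1)$, which is not an integer for $s\ge2$.
\end{Prf}

Given $S\subseteq\cP$, an {\em $S$-line} is a line containing at least two points of $S$.
We call $S$ {\em closed} if the projection of a point of $S$ onto an $S$-line not through it always lies in $S$.
The set of fixed points of any collineation group is closed.

\begin{La} \label{la:closed}
Let $S$ be a non-empty closed set.
Suppose that every $S$-line contains at least three points of $S$, and that every point of $S$ is on exactly $c\ge 1$ $S$-lines.
\begin{itemize}
\item[\textnormal{(i)}] If $c=1$, then $S$ is contained in a line.
\item[\textnormal{(ii)}] If $c=2$, then $S$ is a grid, and $|S|=|\ell\cap S|\,|m\cap S|$, where $\ell$ and $m$ are the $S$-lines through any given point of $S$.
\item[\textnormal{(iii)}] If $c\ge3$, then $S$ is a thick subquadrangle. In particular, all $S$-lines meet $S$ in the same number of points.
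\end{itemize}
\end{La}

\begin{Prf}
The points of $S$ and the $S$-lines satisfy the axioms of a generalised quadrangle, which gives (i) and (iii).
In (ii), take the second $S$-line through each point of $\ell\cap S$.
These lines are pairwise disjoint and cover $S$, and projection gives a bijection between the points of $S$ on any two of them.
\end{Prf}

The next lemma supplements Benson's condition by reducing the eigenvalues modulo a prime, a familiar device for automorphisms of strongly regular graphs.

\begin{La} \label{la:prime}
Let $g$ be a collineation of prime order $p$.
If every $\langle g\rangle$-orbit on $\cP$ consists of $p$ pairwise non-collinear points, then $p$ divides $s+t$.
\end{La}

\begin{Prf}
The matrix $B=A+(t+1)I$ has eigenvalues $(s+1)(t+1)$, $s+t$ and $0$.
Let $x_1,\ldots,x_m$ represent the $\langle g\rangle$-orbits.
For each complex $p$th root of unity $\zeta$, the space of functions $\varphi$ on $\cP$ with $\varphi(x^g)=\zeta\varphi(x)$ is $B$-invariant, and $B$ acts on it by the $m\times m$ matrix $B_\zeta$ with entries
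\[
B_\zeta(i,j)=\sum_{e=0}^{p-1}B\bigl(x_i,x_j^{g^e}\bigr)\zeta^e.
\]
Fix $\zeta\ne1$.
For some integers $a,b\ge0$, the characteristic polynomials of $B_1$ and $B_\zeta$ are
\[
\bigl(z-(s+1)(t+1)\bigr)(z-s-t)^az^{m-a-1}\quad\text{and}\quad(z-s-t)^bz^{m-b}.
\]
By hypothesis, all diagonal entries of both matrices equal $t+1$.
Comparing traces gives $(b-a)(s+t)=(s+1)(t+1)$, so $b\ge a+2$.
On the other hand, the homomorphism $\mathbb{Z}[\zeta]\to\mathbb{F}_p$ with $\zeta\mapsto1$ sends $B_1$ and $B_\zeta$ to the same matrix, so the two polynomials agree modulo $p$.
If $p$ did not divide $s+t$, then counting their non-zero roots modulo $p$ would give $b\le a+1$.
\end{Prf}

Finally, we recall what type PA means.
The point set is a Cartesian power $\Omega^k$ with $k\ge2$, and $G\le G_0\wr S_k$, where $G_0$ is an almost simple primitive group on $\Omega$.
The socle $T$ of $G_0$ is transitive but not regular on $\Omega$, and the socle of $G$ is $T^k$, acting coordinatewise.

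\begin{La} \label{la:component}
With this notation, let $\alpha\in\Omega$ and $R=T_\alpha$.
\begin{itemize}
\item[\textnormal{(i)}] The only element of $\Omega$ fixed by $R$ is $\alpha$.
\item[\textnormal{(ii)}] Some non-identity element of $T$ fixes at least two elements of $\Omega$.
\item[\textnormal{(iii)}] If $|R|$ is odd, then $R$ contains a non-trivial Sylow subgroup of $T$.
\end{itemize}
\end{La}

\begin{Prf}
(i) The elements of $\Omega$ with stabiliser $R$ in $T$ form a block for $G_0$. This block is not $\Omega$, because $R\ne1$.

(ii) Otherwise $T$ is a Frobenius group, and so is not simple.

(iii) By Liebeck and Saxl \cite[Theorem~2]{LS}, the pair $(T,R)$ is among the following:
\begin{itemize}
\item $T=\Alt_p$ with $p$ prime, and $R=p{:}\frac{p-1}{2}$;
\item $T=\PSL_2(q)$, and $R$ is a Borel subgroup;
\item $T=\PSL_d(q)$ or $\PSU_d(q)$ with $d$ an odd prime, and $R$ is the normaliser of a cyclic torus of order $(q^d-\varepsilon)/((q-\varepsilon)\gcd(d,q-\varepsilon))$, where $\varepsilon=1$ or $-1$ respectively;
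\item $(\mathrm{M}_{23},23{:}11)$, $(\mathrm{J}_3,19{:}9)$, $(\mathrm{O'N},31{:}15)$, $(\mathrm{Th},31{:}15)$, $(\mathrm{B},47{:}23)$, $(\mathrm{M},59{:}29)$, $(\mathrm{M},71{:}35)$.
\end{itemize}
In the first and last cases, the normal subgroup of prime order in $R$ is a Sylow subgroup of $T$.
In the second case, use the defining characteristic.
In the third, use a primitive prime divisor of $q^d-1$ or $q^{2d}-1$ respectively.
Such a prime exists by Zsigmondy's Theorem, since $\PSU_3(2)$ is not simple.
\end{Prf}

\section{Proof of Theorem~\ref{thm:hol}: commuting transitive groups} \label{sec:hol}

Transitive groups that centralise each other are regular.
We may therefore identify $\cP$ with $M$ in such a way that $M$ consists of the right multiplications and $C$ of the left multiplications.
Conjugations are then collineations fixing the point $1$.
Let $\Delta$ be the set of points collinear with $1$, so that $x$ and $xg$ are collinear precisely when $g\in\Delta$.

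For simple $M$, Claim~\ref{cl:subgroup} appears in \cite[Lemma~5.3]{BPP2}; see also \cite[Lemma~2.1]{BPP1}.
The plan of computing the normalisers of the lines and then counting conjugates is that of Di and Feng \cite[Section~4]{DF}.
They obtain the normalisers from the fixed substructure of an involution on each line.
We replace that step by Claim~\ref{cl:commute}, which holds in every group.

\begin{Claim} \label{cl:subgroup}
Every line through $1$ is a subgroup of $M$.
\end{Claim}

\begin{Prf}
Let $\ell$ be such a line, and let $g\in\ell\setminus\{1\}$.
The lines $\ell$ and $\ell g$ both contain $g$.
Choose $y\in\ell\setminus\{1,g\}$.
Then $y$ is collinear with $yg\in\ell g\setminus\{g\}$, so $\ell g=\ell$ because there are no triangles.
Thus $\ell$ is closed under multiplication.
\end{Prf}

Let $\mathcal{U}$ be the set of these $t+1$ subgroups.
It is invariant under conjugation, and the left and right cosets of its members are lines.

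\begin{Claim} \label{cl:commute}
Let $U,V\in\mathcal{U}$ be distinct.
If some non-identity element of $V$ normalises $U$, then $U$ and $V$ centralise each other.
\end{Claim}

\begin{Prf}
Suppose that $h\in V\setminus\{1\}$ normalises $U$, and let $u\in U\setminus\{1\}$.
The point $u^{-1}hu=h(h^{-1}u^{-1}h)u$ lies on the line $hU$, and it lies in $\Delta$.
This line does not contain $1$, so $h$ is its only point in $\Delta$.
Therefore $h$ centralises $U$.
Conjugation by $u$ now fixes the points $1$ and $h$ of $V$, so $u$ normalises $V$.
The same argument with $U$ and $V$ interchanged shows that $u$ centralises $V$.
\end{Prf}

For $U\in\mathcal{U}$, let $j(U)$ be the number of members of $\mathcal{U}\setminus\{U\}$ that centralise $U$.

\begin{Claim} \label{cl:normaliser}
Let $U\in\mathcal{U}$.
Either $U$ is normal in $M$, or $j(U)=1$ and $U$ has exactly $(st+1)/(s+1)$ conjugates.
\end{Claim}

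\begin{Prf}
Write $j=j(U)$ and $N=N_M(U)$.
Every coset $Uy\ne U$ contains exactly one element of $\Delta$.
By Claim~\ref{cl:commute}, exactly $sj$ elements of $\Delta\setminus U$ lie in $N$.
Hence $|N|=(s+1)(sj+1)$, and $U$ has $(st+1)/(sj+1)$ conjugates.
These all belong to $\mathcal{U}$, and $st+1>t+1$, so $j\ge1$.

It remains to exclude $1<j<t$.
A line through $1$ that contains a second point of $N$ lies entirely in $N$, by Claim~\ref{cl:commute}.
Translating by elements of $N$, we see that all $N$-lines lie in $N$, so $N$ is a full subquadrangle of order $(s,j)$.
If $V\in\mathcal{U}\setminus\{U\}$ centralises $U$, then the subgroup $U\times V$ of $N$, with the cosets of $U$ and $V$ that it contains, is a subquadrangle of order $(s,1)$.
Since $|U\times V|$ divides $|N|$, Lemma~\ref{la:chain} gives $j=1$ or $j=t$.
\end{Prf}

\begin{Claim} \label{cl:abelian}
$M$ is Abelian.
\end{Claim}

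\begin{Prf}
Suppose that some $U\in\mathcal{U}$ is not normal.
Because $s,t\ge2$, we have
\[
\frac{t+1}{2}<\frac{st+1}{s+1}<t.
\]
By Claim~\ref{cl:normaliser} and the first inequality, every non-normal member of $\mathcal{U}$ is conjugate to $U$.
By the second, at least two members are normal.
They centralise $U$ by Claim~\ref{cl:commute}, contradicting $j(U)=1$.
So all members of $\mathcal{U}$ are normal, and distinct members centralise each other.

Now take distinct $U,V,W\in\mathcal{U}$ and $v\in V\setminus\{1\}$.
The only point of $Wv$ in $\Delta\cup\{1\}$ is $v$, so
\begin{equation} \label{eq:three}
Wv\cap U=\varnothing.
\end{equation}
Let $u\in U$.
By \eqref{eq:three}, the line $Wvu$ misses $U$, so it contains a point $h=wvu$ of $\Delta\setminus U$, where $w\in W$.
Each of $h$, $w$ and $v$ centralises $U$, and hence so does $u$.
Thus the elements of $\Delta$ commute with one another.
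They generate $M$, because the collinearity graph is connected.
\end{Prf}

Hence $M=C$, and the theorem follows from \cite{DWT}.
For completeness, we give the short remaining argument.
For $U\in\mathcal{U}$, the $t$ subgroups $VU/U\cong V$ with $V\ne U$ partition the non-identity elements of $M/U$.
An Abelian group with a non-trivial partition is elementary Abelian.
So all members of $\mathcal{U}$, and therefore $M$, are elementary Abelian $p$-groups for some prime $p$.
Write $q=s+1=p^f$.
Then $st+1$ is a power of $p$ congruent to $1$ modulo $q-1$, and so is a power of $q$.
By \eqref{eq:size}, we have $|M|=q^3$ and $t=q+1$.
Applying Lemma~\ref{la:facts}(iii) to multiplication by an element outside $\Delta\cup\{1\}$, we find that $2q$ divides $q^2$, so $p=2$.
By \eqref{eq:three}, any three of the $q+2$ members of $\mathcal{U}$ generate a subgroup of order $q^3$.
Thus $\mathcal{U}$ is a pseudo-hyperoval whose cosets are the lines of $\cQ$, and Theorem~\ref{thm:hol} is proved.

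\section{Proof of Theorem~\ref{thm:PA}: PA type} \label{sec:PA}

Suppose that $G$ has type PA on $\cP=\Omega^k$, and put $N=T^k$ and $n=|\Omega|$.
In the first two subsections, we use only that $T$ is transitive on $\Omega$ and satisfies Lemma~\ref{la:component}(i),(ii).
We show that collinear points differ in every coordinate, deduce some divisibility conditions, and finally use these to rule out $k=3$.

\subsection{Lines and coordinates}

Single out any one of the $k$ coordinates, and accordingly write
\[
\cP=\Omega_1\times\Omega_2,\qquad N=N_1\times N_2,
\]
where $N_1=T^{k-1}$ acts on $\Omega_1=\Omega^{k-1}$ and $N_2=T$ acts on $\Omega_2=\Omega$.
By Lemma~\ref{la:component}(i), the stabiliser in $N_i$ of an element of $\Omega_i$ fixes no other element of $\Omega_i$.
Call a line of the form $X\times Y$ {\em horizontal} if $|Y|=1$, {\em vertical} if $|X|=1$, and a {\em box} otherwise.

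\begin{Claim} \label{cl:box}
If two points of a line $\ell$ have the same component in $\Omega_1$ or in $\Omega_2$, then $\ell$ is horizontal, vertical or a box.
Every box $X\times Y$ has $|X|,|Y|\ge3$.
\end{Claim}

\begin{Prf}
We may assume that neither component is constant on $\ell$.
Let $X\subseteq\Omega_1$ and $Y\subseteq\Omega_2$ be the sets of values that the two components take at least twice on $\ell$.
If $\beta\in Y$, then $(N_2)_\beta$ fixes two points of $\ell$, and so fixes $\ell$.
As this group moves every $\beta'\ne\beta$, we obtain
\begin{equation} \label{eq:repeat}
\beta\in Y,\quad(\alpha',\beta')\in\ell,\quad\beta'\ne\beta\quad\Longrightarrow\quad\alpha'\in X.
\end{equation}
The same holds with the components interchanged, so $X$ and $Y$ are both non-empty.
If $(\alpha,\beta)\in X\times Y$, then $(N_1)_\alpha\times(N_2)_\beta$ fixes $\ell$, and $(\alpha,\beta)$ is its only fixed point.
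This point must lie on $\ell$, since otherwise its projection would also be fixed.
Hence $X\times Y\subseteq\ell$.

Suppose that $(\alpha',\beta')\in\ell$ with $\alpha'\notin X$.
Then $Y=\{\beta'\}$ by \eqref{eq:repeat}.
Choose $\alpha\in X$, so that $\ell$ contains $(\alpha,\beta')$ and some $(\alpha,\beta'')$ with $\beta''\ne\beta'$.
Applying an element of $N_2$ to the collinear points $(\alpha',\beta')$ and $(\alpha,\beta')$ shows that $(\alpha',\beta'')$ is collinear with $(\alpha,\beta'')$.
Similarly, using $N_1$, it is collinear with $(\alpha',\beta')$.
So $(\alpha',\beta'')\in\ell$, contradicting $\alpha'\notin X$.
By symmetry, $\ell=X\times Y$.
Finally, for $\alpha\in X$ the group $(N_1)_\alpha$ preserves the non-empty set $X\setminus\{\alpha\}$ and fixes none of its elements, so $|X|\ge3$.
Likewise $|Y|\ge3$.
\end{Prf}

\begin{Claim} \label{cl:differ}
Collinear points of $\Omega^k$ differ in all $k$ coordinates.
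\end{Claim}

\begin{Prf}
The distinguished coordinate was arbitrary, so by Claim~\ref{cl:box} it suffices to show that there are no boxes and no horizontal lines.
As $N$ is transitive, each point lies on the same numbers $c$, $h$ and $v$ of boxes, horizontal lines and vertical lines.
Assume that $c+h\ge1$.

Fix a point $x=(\alpha,\beta)$.
The sets
\[
S_1=\Omega_1\times\{\beta\}\quad\text{and}\quad S_2=\{\alpha\}\times\Omega_2
\]
are the fixed point sets of $(N_2)_\beta$ and $(N_1)_\alpha$, so they are closed.
By Claim~\ref{cl:box}, every $S_i$-line has at least three points in $S_i$, and the number of $S_i$-lines through a point of $S_i$ is $c+h$ for $i=1$ and $c+v$ for $i=2$.
Now $|S_1|\ge|\cP|^{1/2}>s+1$ by \eqref{eq:size}, so Lemma~\ref{la:closed}(i) gives $c+h\ge2$.

By Lemma~\ref{la:component}(ii), we can choose a non-identity element $g\in(N_2)_\beta$ whose fixed set $F\subseteq\Omega_2$ has size at least $2$.
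The set of points fixed by $g$ is $S=\Omega_1\times F$.
We have $S_1\subsetneq S\subsetneq\cP$, and $|S_1|$ divides $|S|$.
By Lemma~\ref{la:facts}(v), $S$ is a grid or a thick subquadrangle.

A box has fewer than $s+1$ points in $S_i$.
Lemma~\ref{la:closed}(iii) therefore shows that, if $c\ge1$, then
\begin{equation} \label{eq:mixed}
c+h\ge3\ \Longrightarrow\ h=0,\qquad c+v\ge3\ \Longrightarrow\ v=0.
\end{equation}

\smallskip
\noindent{\bf Case 1. $c=0$.}
Here $S_1$ is a full subquadrangle.
So $|S|>(s+1)^2$, and $S$ is not a grid.
Hence $S$ is also a full subquadrangle, contrary to Lemma~\ref{la:chain}.

\smallskip
\noindent{\bf Case 2. $c=1$.}
By \eqref{eq:mixed}, $h=1$ and $v\le1$.
Suppose that $v=1$.
Then $(N_2)_\beta$ fixes the vertical line $m$ through $x$.
Take a point of the grid $S_1$ that is neither equal to nor collinear with $x$.
Its projection onto $m$ is fixed by $(N_2)_\beta$, and so lies in $m\cap S_1=\{x\}$, which is absurd.
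Therefore $v=0$.
If $X\times Y$ is the box through $x$, then Lemma~\ref{la:closed} gives $|\Omega_1|=(s+1)|X|$ and $|\Omega_2|=|Y|$.
Thus $|\cP|=(s+1)^2$, contrary to \eqref{eq:size}.

\smallskip
\noindent{\bf Case 3. $c=2$.}
By \eqref{eq:mixed}, $h=v=0$.
If $X\times Y$ and $X'\times Y'$ are the boxes through $x$, then Lemma~\ref{la:closed}(ii) gives $|\Omega_1|=|X||X'|$ and $|\Omega_2|=|Y||Y'|$.
Again $|\cP|=(s+1)^2$.

\smallskip
\noindent{\bf Case 4. $c\ge3$.}
Now $h=v=0$, and each $S_i$ is a thick subquadrangle, of order $(s_i,t')$ say, where $t'=c-1$.
We have $s_1\ge s_2$ because $|\Omega_1|\ge|\Omega_2|$.
Counting the points of a box and of $\cP$ yields
\begin{equation} \label{eq:orders}
s+1=(s_1+1)(s_2+1),\qquad st+1=(s_1t'+1)(s_2t'+1).
\end{equation}
In particular $s_1<s$, and $st=t'(s_1s_2t'+s_1+s_2)>st'$.
So $s_1t'\le s$ and $s_1t'\le t$, by Lemma~\ref{la:facts}(iv).
It follows that
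\begin{equation} \label{eq:squeeze}
s_1s\le\frac{st}{t'}=s_2(s_1t')+s_1+s_2\le s_2s+s_1+s_2<(s_2+1)s.
\end{equation}
Hence $s_1=s_2$ and $s=s_1(s_1+2)$, and the first inequality in \eqref{eq:squeeze} becomes $s\le s_1t'+2$.
Together with $s_1t'\le s$, this shows that $s_1t'=s$ or $(s_1,t')=(2,3)$.
The latter order violates the divisibility condition in Lemma~\ref{la:facts}(i).
So $s_1t'=s$, and $t=s+2$ by \eqref{eq:orders}.

The subquadrangle $S$ is thick and properly contains $S_1$, so its order $(s'',t'')$ satisfies $s''t''>s_1t'=s$.
Lemma~\ref{la:facts}(iv) forces $s''=s$.
Then $t''<t$ because $S\ne\cP$, and the same lemma gives $2s\le st''\le t=s+2$.
This is impossible, since $s\ge8$.
\end{Prf}

\subsection{Divisibility conditions}

\begin{Claim} \label{cl:semiregular}
No non-identity element of $N$ fixes two collinear points.
\end{Claim}

\begin{Prf}
Suppose that $(g_1,\ldots,g_k)$ fixes two points of a line $\ell$, with $g_k\ne1$ say.
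Then $g=(1,\ldots,1,g_k)$ fixes these two points as well, and so fixes $\ell$.
By Claim~\ref{cl:differ}, the points of $\ell$ have distinct first coordinates, so $g$ fixes all of them.
They also have distinct last coordinates, so $g_k$ fixes at least $s+1$ elements of $\Omega$.
Thus $g$ fixes at least $(s+1)n^{k-1}\ge(s+1)|\cP|^{1/2}$ points.
In view of \eqref{eq:size}, this contradicts Lemma~\ref{la:facts}(vi).
\end{Prf}

\begin{Claim} \label{cl:fixity}
A non-identity element of $T$ fixes at most $n/(s+1)$ elements of $\Omega$.
Moreover, $n\ge2(s+1)$ and $k\le3$.
\end{Claim}

\begin{Prf}
Let $F\subseteq\Omega$ be the fixed set of such an element.
By Claim~\ref{cl:semiregular}, the points of $\Omega^{k-1}\times F$ are pairwise non-collinear, so $n^{k-1}|F|\le st+1=n^k/(s+1)$.
Lemma~\ref{la:component}(ii) allows us to take $|F|\ge2$, whence $n\ge2(s+1)$.
Finally, $n^k<(s+1)^4$ by \eqref{eq:size}.
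\end{Prf}

\begin{Claim} \label{cl:divide}
The following hold.
\begin{itemize}
\item[\textnormal{(i)}] $|R|^{k-1}$ divides $s-1$, and $|R|^k$ divides $t+1$.
\item[\textnormal{(ii)}] $N$ acts semiregularly on flags.
\item[\textnormal{(iii)}] $|R|$ divides $n^k$, so $R$ contains no non-trivial Sylow subgroup of $T$.
\end{itemize}
\end{Claim}

\begin{Prf}
Let $K=T^{k-1}\times1$.
The $K$-invariant functions on $\cP$ are the functions of the last coordinate, and $A$ acts on them by an $n\times n$ matrix $\bar A$.
If $x$ is any point with last coordinate $\beta$, then $\bar A(\beta,\beta')$ is the number of points collinear with $x$ that have last coordinate $\beta'$.
The stabiliser $K_x$ has order $|R|^{k-1}$, and it acts semiregularly on this set of points by Claim~\ref{cl:semiregular}.
So $\bar A/|R|^{k-1}$ is an integer matrix, and every integer eigenvalue of $\bar A$ is divisible by $|R|^{k-1}$.

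By Lemma~\ref{la:facts}(ii), $s(t+1)$ is a simple eigenvalue of $\bar A$, and the other eigenvalues lie in $\{s-1,-(t+1)\}$.
Claim~\ref{cl:differ} shows that $\bar A$ has trace $0$, so $-(t+1)$ occurs.
If $s-1$ did not occur, then $s(t+1)=(n-1)(t+1)$, contrary to Claim~\ref{cl:fixity}.
Therefore $|R|^{k-1}$ divides both $s-1$ and $t+1$.

In particular, $|R|$ is coprime to $s$.
The group $N_x$, of order $|R|^k$, acts semiregularly on the $s(t+1)$ points collinear with $x$, which completes (i).
The stabiliser in $N_x$ of a line through $x$ acts semiregularly on the other $s$ points of that line, and so is trivial.
This gives (ii).

Being transitive, $T$ has an element $g$ that fixes no element of $\Omega$.
By Claim~\ref{cl:differ}, Lemma~\ref{la:facts}(iii) applies to $(g,1,\ldots,1)$, so $s+t$ divides $st+1$, which divides $n^k$.
Since $|R|$ divides $(s-1)+(t+1)=s+t$ and $n=|T:R|$, we obtain (iii).
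\end{Prf}

\subsection{$k=3$}

Assume that $k=3$, so that $n^3=(s+1)(st+1)$.

\begin{Claim} \label{cl:k3}
$s+1$ divides $n$.
\end{Claim}

\begin{Prf}
An element of $K=T^2\times1$ that fixes a line fixes it pointwise, because the points of the line have distinct last coordinates.
So $K$ is semiregular on lines, by Claim~\ref{cl:semiregular}.
Hence $n^2$ divides the number of lines, which is $(t+1)n^3/(s+1)$.
That is,
\begin{equation} \label{eq:lines}
s+1\ \text{ divides }\ (t+1)n.
\end{equation}

Let $p$ be an odd prime dividing $s+1$.
Then $p$ divides $n$, so $T$ has an element $g$ of order $p$.
By Claim~\ref{cl:divide}(i), $p$ does not divide $|R|$, so $\langle g\rangle$ is semiregular on $\Omega$.
Claim~\ref{cl:differ} shows that Lemma~\ref{la:prime} applies to $(g,1,1)$.
Thus $p$ divides $s+t$, and so $t+1\equiv2\pmod p$.
By \eqref{eq:lines}, the odd part of $s+1$ therefore divides $n$.

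By Claim~\ref{cl:divide}(iii) and Lemma~\ref{la:component}(iii), $|R|$ is even.
Since $|R|^2$ divides $s-1$, we have $s+1\equiv2\pmod4$.
As $s+1$ divides $n^3$, the integer $n$ is even, and the claim follows.
\end{Prf}

Write $n=e(s+1)$, where $e\ge2$ by Claim~\ref{cl:fixity}.
Then $st+1=e^3(s+1)^2$, so $e^3\equiv1\pmod s$, and hence $e^3\ge s+1$.
This gives $|\cP|=e^3(s+1)^3\ge(s+1)^4$, contradicting \eqref{eq:size}.

\subsection{$k=2$}

We have shown that $k=2$.
Parts (i)--(iii) of Theorem~\ref{thm:PA} are now contained in Claim~\ref{cl:divide}.
If $(\alpha,\beta)$ and $(\alpha',\beta')$ are collinear, then $T_\alpha\cap T_{\alpha'}=1$ by Claim~\ref{cl:semiregular}, so $R$ has a regular orbit on $\Omega$.
Lastly, \eqref{eq:size} gives $s+1>n^{1/2}$, so the bound $n/(s+1)$ in Claim~\ref{cl:fixity} is less than $n^{1/2}$.
This proves (iv), and with it Theorem~\ref{thm:PA}.

\end{document}
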